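\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{_{\rm loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Nonlinear harmonic morphisms and bounded length distortion
for $n-2\le p<n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
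\maketitle

\noindent{\small
{\bf Abstract}.
We study the continuous mappings in $\R^n$ which pull back the solutions of one
equation of $p$-Laplace type with measurable coefficients to solutions of
another. For $n-2\le p<n$ we show, without any topological assumption, that
such a mapping is either constant or, up to a reflection, of bounded length
distortion. In particular, it is discrete if it is nonconstant. When $p=2$ the
equations are required to be variational, and an example shows that this cannot
be omitted. The result covers all $1<p<3$ in $\R^3$, as well as symmetric linear
equations in $\R^3$ and $\R^4$.

For every $1<p<n$ we derive a first order system satisfied by these mappings,
and prove that bounded length distortion is equivalent to the local
integrability of $|Df|^{n-2}$.
}

\bigskip
\noindent{\small \emph{Key words and phrases}:
$\A$-harmonic function, bounded length distortion, discrete mapping,
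harmonic morphism, isoperimetric inequality, nonlinear potential theory,
variational capacity.
}

\section{Introduction}

A harmonic morphism is a continuous mapping which, by composition, turns the
solutions of one elliptic equation into solutions of another.
For the Laplace--Beltrami equation they were characterized by
Fuglede~\cite{Fug} and Ishihara~\cite{Ish}, and for the $p$-Laplace equation they
have been studied by e.g.\ Manfredi--Vespri~\cite{MaVe}, Loubeau~\cite{Lou} and
Ou--Wei~\cite{OuWei}. In these works the coefficients are smooth.

Heinonen--Kilpel\"ainen--Martio~\cite{HKM92}, \cite[Chapter~13]{HKM}
considered harmonic morphisms $f:\Omega\to\R^n$, $\Omega\subset\R^n$, between two
equations
\[
   \Div \A^*(x,\nabla v)=0 \quad\text{and}\quad \Div \A(y,\nabla u)=0
\]
of $p$-Laplace type with merely measurable coefficients, see also
Latvala~\cite{Lat}. The basic examples are the quasiregular mappings for $p=n$,
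and the mappings of bounded length distortion (BLD) of
Martio--V\"ais\"al\"a~\cite{MV} for all $p$.
It is shown in \cite{HKM92} that nonconstant morphisms are open when $p\le n$,
and distortion estimates are obtained under additional topological assumptions
on $f$. This leaves the problem of whether, for $p<n$, there are any nonconstant
morphisms besides BLD mappings and their reflections, and in particular whether
they all are discrete.

We prove in Theorem~\ref{thm-main} that \emph{every nonconstant harmonic morphism
is BLD, up to a reflection, when $n-2\le p<n$}. Moreover, $\A^*$ is then a constant
multiple of the pull-back of $\A$. Here and below we require that the equations
are variational if $p=2$, since the statement is otherwise false, see
Example~\ref{ex-skew}. The theorem applies to all $1<p<3$ in $\R^3$, and to
symmetric uniformly elliptic linear equations in $\R^3$ and $\R^4$.

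The main difficulty lies in the range $p\le n-1$. The fibres of a nonconstant
morphism have zero $p$-capacity, but in this range that does not prevent them
from containing line segments. The natural regularity of $f$ is
$W^{1,p}\loc$, which for $p<n-1$ makes neither the Jacobian nor the cofactors of
$Df$ integrable. Nothing is known beforehand about the sign of the Jacobian.
Even with a sign condition, continuity and a pointwise distortion inequality do
not imply quasiregularity below the natural exponent, see
Hencl--Zhang~\cite{HZ}.

After some preliminaries in Section~\ref{sect-prelim}, we use capacitary
potentials in Section~\ref{sect-sob} to show that $f\in W^{1,p}\loc$.
This makes it possible to push the equation for $\A^*$ forward to the target,
where it is satisfied by all $\A$-harmonic functions. In
Section~\ref{sect-common} we determine all equations with this property.
The outcome is Theorem~\ref{thm-system}, a first order system which plays the role
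of the Fuglede--Ishihara equations and holds for all $1<p<n$. It attaches a
weight $m(x)\simeq|Df(x)|^{p-n}$ to the points of almost every fibre, in such a way that the
weighted sum of a function over the fibres commutes with differentiation.

In Section~\ref{sect-bld} we extend this commutation to differential forms,
one degree at a time. In the top degree it says that $m\sgn J_f$ is constant,
which is the desired conclusion. For finitely many sheets of equal weight, such a
commutation is a known property of Almgren's multiple valued functions, see
De Lellis--Spadaro~\cite[Theorem~2.1]{DS}. Here there may be infinitely many
sheets, with variable and arbitrarily small weights. We control the light sheets by an
isoperimetric inequality in which the weights enter through a concave power.
It is the passage from curves to surfaces which produces the exponent $n-2$.

For $1<p<n-2$ we do not settle the problem. We show that a nonconstant morphism is then BLD,
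up to a reflection, if and only if $|Df|^{n-2}$ is locally integrable (Theorem~\ref{thm-equiv}),
and that this is the case if the ellipticity ratio is close to one.
This and another consequence are given in Section~\ref{sect-appl}.

\section{Notation and preliminaries}
\label{sect-prelim}

Throughout the paper, $1<p<n$, $p'=p/(p-1)$, $0<\alpha\le\beta<\infty$, and
$\Omega\subset\R^n$ is a domain. The letter $C$ denotes positive constants which
may change from line to line. We write $J_f=\det Df$.

\begin{deff}
The class $\A_p$ consists of the mappings $\A:\R^n\times\R^n\to\R^n$, measurable in
$x$ and continuous in $\xi$, such that for a.e.\ $x$,
\begin{gather}
 \A(x,\xi)\cdot\xi\ge\alpha|\xi|^p, \qquad |\A(x,\xi)|\le\beta|\xi|^{p-1},
   \label{eq-ell}\\
 (\A(x,\xi)-\A(x,\zeta))\cdot(\xi-\zeta)>0 \quad\text{if }\xi\ne\zeta,
   \label{eq-mon}\\
 \A(x,t\xi)=t|t|^{p-2}\A(x,\xi) \quad\text{if } t\ne0. \label{eq-hom}
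\end{gather}
We call $\A$ \emph{variational} if $\A(x,\cdot\,)$ is a gradient field for
a.e.\ $x$. An \emph{$\A$-harmonic} function is a continuous weak solution
$u\in W^{1,p}\loc$ of $\Div\A(x,\nabla u)=0$.
\end{deff}

After a change on a null set of points $x$, we may assume that $\A$ is Borel and
that these conditions hold for every $x$. A linear $\A$ is variational precisely when
its matrix is symmetric. For the comparison principle, Harnack's inequalities and
the other basic facts about these equations we refer to \cite{HKM}.

\begin{deff}
Let $\A,\A^*\in\A_p$. A continuous mapping $f:\Omega\to\R^n$ is an
\emph{$(\A^*,\A)$-harmonic morphism}, or just a \emph{morphism}, if $u\circ f$ is
$\A^*$-harmonic in $f^{-1}(G)$ whenever $u$ is $\A$-harmonic in an open set
$G\subset\R^n$.
\end{deff}

The mappings $\A,\A^*\in\A_p$ are fixed from now on. We will often assume that
\begin{equation} \label{eq-H}
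  p\ne2, \quad\text{or both $\A$ and $\A^*$ are variational.}
\end{equation}

\begin{deff}
A locally Lipschitz mapping $f:\Omega\to\R^n$ is \emph{BLD} if $J_f\ge0$ a.e.\ and
there is $L\ge1$ such that $|h|/L\le|Df(x)h|\le L|h|$ for a.e.\ $x$ and all
$h\in\R^n$.
\end{deff}

By Martio--V\"ais\"al\"a~\cite{MV}, BLD mappings are discrete and open, and change the
length of every curve by at most the factor $L$.

The next two lemmas are standard, and we recall the arguments.

\begin{lem} \label{lem-energy}
Let $U\Subset V$ be domains and let $u:V\to[0,1]$ be continuous and
$\A^*$-harmonic in $\{u<1\}$. Then $u\in W^{1,p}\loc(V)$ and
\[
   \int_U|\nabla u|^p\,dx\le C\Bigl(\inf_U u\Bigr)^{p-1},
\]
where $C$ is independent of $u$.
\end{lem}

\begin{proof}
The comparison principle shows that $u$ is $\A^*$-superharmonic. Being bounded,
it is a supersolution in $W^{1,p}\loc(V)$, see \cite[Chapter~7]{HKM}. By the minimum
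principle we may assume that $u>0$. Choose domains
$U\Subset U_1\Subset U_2\Subset V$ and $0<\eps<\min\{p-1,p/(n-p)\}$.
Testing with $(1-u)\eta^p$ and $u^{-\eps}\eta^p$, for suitable cut-off
functions $\eta$, gives
\[
 \int_U|\nabla u|^p\,dx\le C\int_{U_1}|\nabla u|^{p-1}\,dx
 \quad\text{and}\quad
 \int_{U_1}\frac{|\nabla u|^p}{u^{1+\eps}}\,dx\le C\int_{U_2}u^{p-1-\eps}\,dx.
\]
Thus, by H\"older's inequality,
\[
 \int_U|\nabla u|^p\,dx
 \le C\biggl(\int_{U_2}u^{p-1-\eps}\,dx\biggr)^{1/p'}
       \biggl(\int_{U_2}u^{(1+\eps)(p-1)}\,dx\biggr)^{1/p}.
\]
It remains to use the weak Harnack inequality
$\|u\|_{L^s(U_2)}\le C\inf_{U_2}u$, which holds for $0<s<n(p-1)/(n-p)$.
\end{proof}

\begin{lem} \label{lem-cpt}
Let $B$ be a ball and let $\A_0,\A_1,\ldots$ satisfy
\eqref{eq-ell}--\eqref{eq-hom}, with
$\max_{|\xi|=1}|\A_j(\,\cdot\,,\xi)-\A_0(\,\cdot\,,\xi)|\to0$ in measure in $B$.
Assume that $u_j$ is bounded in $W^{1,p}(B)$ and that
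$-\Div\A_j(x,\nabla u_j)\to\sigma$ in $W^{-1,p'}(B)$. Then a subsequence
converges in $W^{1,p}\loc(B)$ to a solution of $-\Div\A_0(x,\nabla u)=\sigma$.
\end{lem}

\begin{proof}
We may assume that $u_j\to u$ weakly in $W^{1,p}(B)$ and strongly in $L^p(B)$.
Note that $\A_j(x,\nabla u)\to\A_0(x,\nabla u)$ in $L^{p'}(B)$.
Testing with $\eta(u_j-u)$, $\eta\in C_0^\infty(B)$, shows that the nonnegative functions
\[
  I_j=(\A_j(x,\nabla u_j)-\A_j(x,\nabla u))\cdot(\nabla u_j-\nabla u)
\]
tend to $0$ in $L^1\loc(B)$. Moreover, $|\nabla u_j|^p\le C(I_j+|\nabla u|^p)$.
Together with \eqref{eq-mon} for $\A_0$, this yields $\nabla u_j\to\nabla u$ a.e.\
along a subsequence, and then in $L^p\loc(B)$ by Vitali's convergence theorem.
\end{proof}

Let $D^{1,p}$ be the completion of $C_0^\infty(\R^n)$ in the norm
$\|\nabla u\|_{L^p}$. Since $p<n$, it is a reflexive space of functions, and every
$u\in W^{1,p}\loc(\R^n)$ with $\nabla u\in L^p(\R^n)$ belongs to $D^{1,p}$ after
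subtracting a constant. We denote the norm in its dual by $\|\cdot\|_*$.
By reflexivity, $C_0^\infty(\R^n)$ is dense in the dual.
By the theory of monotone operators, for every $\sigma\in(D^{1,p})'$ there is a unique
$u_\sigma\in D^{1,p}$ such that
\begin{equation} \label{eq-usigma}
   -\Div\A(y,\nabla u_\sigma)=\sigma, \quad\text{and moreover}\quad
   \alpha\|\nabla u_\sigma\|_{L^p}^{p-1}\le\|\sigma\|_*.
\end{equation}
Lemma~\ref{lem-cpt} and the uniqueness show that $\sigma\mapsto u_\sigma$ is
continuous from $(D^{1,p})'$ to $W^{1,p}\loc(\R^n)$.

\section{Sobolev regularity of harmonic morphisms}
\label{sect-sob}

The coordinate functions need not be $\A$-harmonic, so the weak differentiability of
a morphism is not immediate from the definition. The following result does not require
\eqref{eq-H}.

\begin{thm} \label{thm-sob}
Let $f:\Omega\to\R^n$ be a nonconstant morphism. Then $f\in W^{1,p}\loc(\Omega;\R^n)$, and for
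every open $U\Subset\Omega$ there is $C_U$ such that
\begin{equation} \label{eq-push}
   \int_U h(f)|Df|^p\,dx\le C_U\int_{\R^n}h\,dy
\end{equation}
for all Borel functions $h\ge0$.
\end{thm}

\begin{proof}
By enlarging $U$ we may assume that it is a domain on which $f$ is nonconstant.
Choose a domain $V$ with $U\Subset V\Subset\Omega$, and $R$ with
$f(V)\subset B(0,R)$. Let $B_0=B(0,8R)$, $0<\rho<R$ and $y\in B(0,2R)$.
Let $w=w_y$ be the capacitary potential of $K=\overline{B(y,\rho)}$ in $B_0$,
i.e.\ the continuous function in $W^{1,p}_0(B_0)$ which is $1$ on $K$ and $\A$-harmonic in
$B_0\setminus K$. Then $0\le w\le1$ and $\int|\nabla w|^p\,dz\le C\rho^{n-p}$.

Let $2\rho\le s\le3R$ and $t=\min_{\partial B(y,s)}w>0$. By the minimum principle,
$\min\{w/t,1\}=1$ in $B(y,s)$. Since this ball has variational capacity at least
$s^{n-p}/C$, testing the equation with $\min\{w,t\}-tw$ gives
\[
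  t^ps^{n-p}\le C\int_{\{w<t\}}\A(z,\nabla w)\cdot\nabla w\,dz
   =Ct\int_{B_0}\A(z,\nabla w)\cdot\nabla w\,dz\le Ct\rho^{n-p}.
\]
Harnack's inequality on $\partial B(y,s)$ now shows that
\begin{equation} \label{eq-decay}
   w_y(z)^{p-1}\le C\Bigl(\frac{\rho}{|z-y|}\Bigr)^{n-p}
   \quad\text{for }z\in B(0,R),
\end{equation}
the case $|z-y|<2\rho$ being trivial.

Fix two different values of $f$ in $U$. The distance from $y$ to one of them is at least
half of their mutual distance. Hence Lemma~\ref{lem-energy} and \eqref{eq-decay} yield
\begin{equation} \label{eq-wf}
   \int_U|\nabla(w_y\circ f)|^p\,dx\le C\rho^{n-p},
\end{equation}
with $C$ independent of $y$ and $\rho$.

Let $y_j$ be the points of $n^{-1/2}\rho\Z^n\cap B(0,2R)$ and put
$v_j=(2w_{y_j}\circ f-1)_+$. Then $\sum_jv_j\ge1$ in $U$. By \eqref{eq-decay},
there is $\Lambda$, independent of $\rho$, such that $v_j=0$ where
$|f-y_j|\ge\Lambda\rho$. The mapping $f_\rho=\sum_jv_jy_j/\sum_jv_j$ thus satisfies
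$|f_\rho-f|\le\Lambda\rho$ and, by the bounded overlap of the balls $B(y_j,\Lambda\rho)$,
\[
  |Df_\rho|^p\le\Bigl(\sum_j|y_j-f_\rho|\,|\nabla v_j|\Bigr)^p
   \le C\rho^p\sum_j|\nabla v_j|^p \quad\text{a.e.\ in }U.
\]
For continuous $h\ge0$ with compact support, \eqref{eq-wf} therefore gives
\[
  \limsup_{\rho\to0}\int_Uh(f)|Df_\rho|^p\,dx
  \le C\limsup_{\rho\to0}\sum_j\rho^n\sup_{B(y_j,\Lambda\rho)}h
  \le C\int_{\R^n}h\,dy.
\]
Choosing $h=1$ on $B(0,R)$ shows that $f_\rho\to f$ weakly in $W^{1,p}(U;\R^n)$.
Lower semicontinuity gives \eqref{eq-push} for all $h$ as above, and hence for Borel $h\ge0$.
\end{proof}

Let us record two consequences of \eqref{eq-push}. First, mollification shows that
\begin{equation} \label{eq-chain}
   \nabla(u\circ f)=Df^T\,\nabla u(f) \quad\text{a.e.\ in }f^{-1}(G)
\end{equation}
for continuous $u\in W^{1,p}\loc(G)$. Secondly, $Df=0$ a.e.\ in the preimage of any null set.
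So if $g\in L^1(\Omega)$ vanishes where $Df=0$, then there is
$f_\#g\in L^1(\R^n)$ such that
\[
   \int_{\R^n}h\,f_\#g\,dy=\int_\Omega h(f)\,g\,dx
   \quad\text{for all bounded Borel functions }h.
\]

\section{Equations with common solutions}
\label{sect-common}

In this section $\B:\R^n\times\R^n\to\R^n$ and $\W:\R^n\times\R^n\to\R$ are
measurable in $y$, continuous in $\xi$ and homogeneous as in \eqref{eq-hom}, with
\[
   |\B(y,\xi)|\le C|\xi|^{p-1} \quad\text{and}\quad
   |\W(y,\xi)|\le b(y)|\xi|^{p-1}, \quad\text{where } b\in L^p(\R^n).
\]
No ellipticity is required of $\B$. We put
\[
  L(u,\psi)=\int_{\R^n}\bigl(\B(y,\nabla u)\cdot\nabla\psi+\W(y,\nabla u)\psi\bigr)\,dy.
\]
For $\psi\in C_0^\infty(\R^n)$, this is a continuous function of $u\in W^{1,p}\loc(\R^n)$.
We assume that
\begin{equation} \label{eq-common}
  L(u,\psi)=0 \quad\text{whenever $u$ is $\A$-harmonic in an open set $G$ and }
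  \psi\in C_0^\infty(G).
\end{equation}

\begin{thm} \label{thm-common}
Assume that $p\ne2$, or that $\A(y,\cdot\,)$ and $\B(y,\cdot\,)$ are gradient fields for
a.e.\ $y$. Then there is a bounded $\kappa\in W^{1,p}\loc(\R^n)$ such that
for a.e.\ $y$ and all $\xi$,
\[
   \B(y,\xi)=\kappa(y)\A(y,\xi) \quad\text{and}\quad
   \W(y,\xi)=\A(y,\xi)\cdot\nabla\kappa(y).
\]
\end{thm}

We cannot linearize the equations, since they are not differentiable in either variable.
Instead we define $\kappa$ as a flux. Fix $\chi\in C_0^\infty(B(0,1))$ with $\int\chi\,dz=1$,
and $\eta\in C_0^\infty(B(0,3))$ with $\eta=1$ in $B(0,2)$. For each $y$, let
$g_y\in D^{1,p}$ solve the equation $-\Div_z\A(y,\nabla g_y(z))=\chi(z)$ with frozen
coefficients, and let
\[
   \kappa(y)=\int_{\R^n}\B(y,\nabla g_y(z))\cdot\nabla\eta(z)\,dz.
\]
This function is bounded. By Lemma~\ref{lem-cpt}, its value depends continuously on the pair
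\begin{equation} \label{eq-pair}
   (\A(y,\cdot\,),\B(y,\cdot\,))\in C(\partial B(0,1);\R^{2n}),
\end{equation}
and so it is measurable. By homogeneity, replacing $\chi$ by $a\chi$, $a\in\R$,
changes the flux into $a\kappa(y)$.

To prove Theorem~\ref{thm-common} we need the following lemma. In its proof, $\sigma$ is
concentrated on a lattice of balls whose total capacity remains bounded. This is the critical
size known from the homogenization of perforated domains, see
Cioranescu--Murat~\cite{CM}.

\begin{lem} \label{lem-cloud}
If $\sigma,\psi\in C_0^\infty(\R^n)$, then
$L(u_\sigma,\psi)=\int_{\R^n}\kappa\psi\sigma\,dy$.
\end{lem}

\begin{proof}
Fix $0<t<1$. For small $\delta>0$, define $\eps$ by $\delta^n=t^{p-1}\eps^{n-p}$.
Then $\eps/\delta\to0$ as $\delta\to0$. For $y\in\R^n$, let $\Gamma_y=y+\delta\Z^n$,
\[
  \sigma_\delta^y=\sum_{a\in\Gamma_y}\sigma(a)\frac{\delta^n}{\eps^n}
      \chi\Bigl(\frac{\cdot-a}{\eps}\Bigr)
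  \quad\text{and}\quad u_\delta^y=u_{\sigma_\delta^y}.
\]
Note that $u_\delta^y$ depends continuously and $\delta\Z^n$-periodically on $y$.
Below, $o(1)$ refers to $\delta\to0$ with $t$ fixed, and is uniform in $y$.

\emph{Step}~1. \emph{The distance from $\sigma_\delta^y$ to $\sigma$.}
Let $Q$ be the cube with centre $a$ and side $\delta$, and let $v\in D^{1,p}$ have mean value
$v_Q$ over $Q$. The H\"older and Sobolev--Poincar\'e inequalities give
\[
  \biggl|\eps^{-n}\int_Q\chi\Bigl(\frac{z-a}{\eps}\Bigr)v(z)\,dz-v_Q\biggr|
  \le C\eps^{1-n/p}\|\nabla v\|_{L^p(Q)}.
\]
We multiply this by $\delta^n|\sigma(a)|$ and sum over the at most $C\delta^{-n}$ points
$a\in\Gamma_y\cap\supp\sigma$. As
$\delta^n\eps^{1-n/p}\delta^{-n/p'}=t^{1/p'}$ and $\sigma$ is uniformly continuous, we get
\begin{equation} \label{eq-dual}
   \|\sigma_\delta^y-\sigma\|_*\le Ct^{1/p'}+o(1),
\end{equation}
with $C$ independent of $t$. In particular, $\|\nabla u_\delta^y\|_{L^p}\le C$.

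\emph{Step}~2. \emph{Localization.}
Let $\eta_a=\eta((\,\cdot-a)/\eps)$. The function $u_\delta^y$ has an $\A$-harmonic representative
in a neighbourhood of the support of $\psi(1-\sum_{a\in\Gamma_y}\eta_a)$. Hence, by
\eqref{eq-common}, $L(u_\delta^y,\psi)=\sum_{a\in\Gamma_y}L(u_\delta^y,\psi\eta_a)$. Put
\[
   F_\delta(y)=\delta^{-n}\int_{\R^n}\B(z,\nabla u_\delta^y)\cdot\nabla\eta_y\,dz,
\]
and let $E$ be the union of those balls $B(a,3\eps)$, $a\in\Gamma_y$, which meet $\supp\psi$.
Since $|\psi-\psi(a)|\,|\nabla\eta_a|\le C$ and $|E|\le C(\eps/\delta)^n$, H\"older's inequality shows that
\begin{equation} \label{eq-loc}
 \biggl|L(u_\delta^y,\psi)-\delta^n\sum_{a\in\Gamma_y}\psi(a)F_\delta(a)\biggr|
  \le C\int_E(1+b)|\nabla u_\delta^y|^{p-1}\,dz=o(1).
\end{equation}
The mean value of $\delta^n\sum_{a\in\Gamma_y}\psi(a)F_\delta(a)$ over $y\in[0,\delta)^n$
equals $\int_{\R^n}\psi F_\delta\,dy$.

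\emph{Step}~3. \emph{$F_\delta\to\kappa\sigma$ in $L^1\loc(\R^n)$.}
By the choice of $\eps$, the function $v_\delta^y(z)=u_\delta^y(y+\eps z)/t$ satisfies
\[
  -\Div_z\A(y+\eps z,\nabla v_\delta^y)=\sigma(y)\chi
  \quad\text{in }B(0,\delta/2\eps),
\]
and $F_\delta(y)=\int\B(y+\eps z,\nabla v_\delta^y)\cdot\nabla\eta\,dz$. Its energy is
\[
  e_\delta(y):=\int_{B(0,\delta/2\eps)}|\nabla v_\delta^y|^p\,dz
   =\frac{1}{t\delta^n}\int_{B(y,\delta/2)}|\nabla u_\delta^y|^p\,dz.
\]
Summing over $\Gamma_y$ and integrating over $[0,\delta)^n$ gives
$\int_{\R^n}e_\delta\,dy\le C/t$. As $|F_\delta|\le Ce_\delta^{1/p'}$, we have for $M\ge1$,
\begin{equation} \label{eq-tail}
  \int_{\{e_\delta>M\}}|F_\delta-\kappa\sigma|\,dy\le\frac{C}{tM^{1/p}}.
\end{equation}

Now let $y$ be a Lebesgue point of the mapping \eqref{eq-pair}, and let $\delta\to0$ along a sequence for
which $e_\delta(y)\le M$. By Lemma~\ref{lem-cpt} and a diagonal argument, a subsequence of
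$v_\delta^y$ converges, after subtracting constants, in $W^{1,p}\loc(\R^n)$ to a solution $v$ of
$-\Div_z\A(y,\nabla v)=\sigma(y)\chi$ with $\nabla v\in L^p(\R^n)$. Up to an additive constant,
$v$ is the unique solution in $D^{1,p}$. Therefore $F_\delta(y)\to\kappa(y)\sigma(y)$.
Thus the function which equals $F_\delta-\kappa\sigma$ in $\{e_\delta\le M\}$, and $0$ elsewhere, tends to
$0$ a.e.\ and boundedly. Together with \eqref{eq-tail}, this proves the claim of Step~3.

By Steps~2 and~3, the mean value of $L(u_\delta^y,\psi)$ over $y\in[0,\delta)^n$ tends to
$\int\kappa\psi\sigma\,dy$ as $\delta\to0$, for every $t$. On the other hand, \eqref{eq-dual} and the
continuity of the solution operator show that
\[
  \lim_{t\to0}\limsup_{\delta\to0}\sup_y|L(u_\delta^y,\psi)-L(u_\sigma,\psi)|=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-common}]
Fix $\psi\in C_0^\infty(\R^n)$. Lemma~\ref{lem-cloud} and \eqref{eq-usigma} give
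\[
  \biggl|\int_{\R^n}\kappa\psi\sigma\,dy\biggr|\le C\|\nabla u_\sigma\|_{L^p}^{p-1}\le C\|\sigma\|_*
  \quad\text{for }\sigma\in C_0^\infty(\R^n).
\]
By reflexivity, $\kappa\psi\in D^{1,p}$, and so $\kappa\in W^{1,p}\loc(\R^n)$. The lemma can now be
written as
\[
   L(u,\psi)=\int_{\R^n}\A(y,\nabla u)\cdot\nabla(\kappa\psi)\,dy
\]
for $u=u_\sigma$, $\sigma\in C_0^\infty(\R^n)$. By density and continuity, this holds for all
$u\in D^{1,p}$, and then for all $u\in W^{1,p}\loc(\R^n)$. With $P=\B-\kappa\A$ and
$R=\W-\A\cdot\nabla\kappa$, it reads
\begin{equation} \label{eq-PR}
  \int_{\R^n}\bigl(P(z,\nabla u)\cdot\nabla\psi+R(z,\nabla u)\psi\bigr)\,dz=0.
\end{equation}

Let $y$ be a Lebesgue point of \eqref{eq-pair}, $\kappa$ and $b+|\nabla\kappa|$. Apply
\eqref{eq-PR} to $u_0(\,\cdot-y)$ and $r^{1-n}\psi((\,\cdot-y)/r)$, where
$u_0(z)=\min\{\xi\cdot z,\zeta\cdot z\}$. Letting $r\to0$ shows that
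$P(y,\nabla u_0(\,\cdot\,))$ is divergence free, i.e.
\[
   (P(y,\xi)-P(y,\zeta))\cdot(\xi-\zeta)=0 \quad\text{for all }\xi,\zeta\in\R^n.
\]
Taking $\zeta=0$ gives $P(y,\xi)\cdot\xi=0$, and hence
$P(y,\xi)\cdot\zeta=-P(y,\zeta)\cdot\xi$. So $P(y,\cdot\,)$ is linear and skew-symmetric.
If $p\ne2$, it vanishes because it is homogeneous of degree $p-1$. If $p=2$, it vanishes because it is a
gradient field. Finally, \eqref{eq-PR} with linear $u$ shows that $R=0$.
\end{proof}

\section{A first order system for harmonic morphisms}
\label{sect-system}

For a morphism $f$ we let $\Omega_0=\{x\in\Omega:Df(x)\ne0\}$.

\begin{thm} \label{thm-system}
Assume \eqref{eq-H} and let $f:\Omega\to\R^n$ be a nonconstant morphism. Then there is a Borel function
$\lambda\ge0$ with the following properties.
\begin{enumerate}
\item \label{it-conf}
For a.e.\ $x\in\Omega$ and all $\xi\in\R^n$,
\begin{gather}
   Df(x)\,\A^*(x,Df(x)^T\xi)=\lambda(x)\A(f(x),\xi), \label{eq-conf}\\
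   \frac{\alpha}{\beta}\lambda(x)|\xi|^p\le|Df(x)^T\xi|^p\le\frac{\beta}{\alpha}\lambda(x)|\xi|^p.
   \label{eq-dist}
\end{gather}
\item \label{it-flat}
Let $X_i=(Df)^{-1}e_i$ in $\Omega_0$ and $X_i=0$ elsewhere. Then
\begin{equation} \label{eq-flat}
   \partial_if_\#(\lambda\varphi)=f_\#(\lambda X_i\cdot\nabla\varphi)
   \quad\text{for }\varphi\in C_0^\infty(\Omega),
\end{equation}
and $\Div(\lambda X_i)=0$ in $\Omega$, $i=1,\ldots,n$.
\item \label{it-diff}
The mapping $f$ is differentiable a.e.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U\Subset\Omega$ be open and $\varphi\in C_0^\infty(U)$. By \eqref{eq-push} and the disintegration
theorem, the restriction of $|Df|^p\,dx$ to $U$ equals $\int_{\R^n}\nu_y\,dy$, where $\nu_y$ is a measure on
$U\cap\Omega_0\cap f^{-1}(y)$ of mass at most $C_U$. Define
\begin{align*}
 \B(y,\xi)&=\int\varphi\,Df\,\A^*(x,Df^T\xi)\,|Df|^{-p}\,d\nu_y(x),\\
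 \W(y,\xi)&=\int\nabla\varphi\cdot\A^*(x,Df^T\xi)\,|Df|^{-p}\,d\nu_y(x).
\end{align*}
These satisfy the growth conditions in Section~\ref{sect-common} with
$b(y)=C\int|Df|^{-1}\,d\nu_y$, since H\"older's inequality gives
\[
  \int_{\R^n}b^p\,dy\le C\int_{\R^n}\int|Df|^{-p}\,d\nu_y\,dy\le C|U|.
\]
If $\A^*$ is variational, then $\B(y,\cdot\,)$ is a gradient field.
If $u$ is $\A$-harmonic in $G$ and $\psi\in C_0^\infty(G)$, we may test the equation for $u\circ f$ with
$\varphi\,\psi(f)$. In view of \eqref{eq-chain}, the result is \eqref{eq-common}.
Theorem~\ref{thm-common} thus provides $\kappa_\varphi$ such that for each $\xi$,
\begin{align}
  f_\#\bigl(\varphi\,Df\,\A^*(\,\cdot\,,Df^T\xi)\bigr)&=\kappa_\varphi\,\A(\,\cdot\,,\xi),
    \label{eq-k1}\\
  f_\#\bigl(\nabla\varphi\cdot\A^*(\,\cdot\,,Df^T\xi)\bigr)&=\A(\,\cdot\,,\xi)\cdot\nabla\kappa_\varphi.
    \label{eq-k2}
\end{align}

\ref{it-conf}
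Let $\lambda=(\A^*(x,\nabla f_1)\cdot\nabla f_1)/(\A(f,e_1)\cdot e_1)$. The first component of
\eqref{eq-k1}, with $\xi=e_1$, says that $\kappa_\varphi=f_\#(\lambda\varphi)$. Integrating
\eqref{eq-k1} over $\R^n$ then gives
\[
  \int_\Omega\varphi\,\bigl(Df\,\A^*(x,Df^T\xi)-\lambda\A(f,\xi)\bigr)\,dx=0.
\]
As $\varphi$ is arbitrary, \eqref{eq-conf} holds a.e.\ for all rational $\xi$, and by continuity for all
$\xi$. Taking the scalar product with $\xi$ yields \eqref{eq-dist}. In particular, $\lambda>0$ and $Df$ is
invertible a.e.\ in $\Omega_0$.

\ref{it-flat}
By \eqref{eq-conf}, $\A^*(x,Df^T\xi)=\sum_i(\A(f,\xi)\cdot e_i)\lambda X_i$. So \eqref{eq-k2} says that, for a.e.\ $y$, the
vector with components $\partial_i\kappa_\varphi-f_\#(\lambda X_i\cdot\nabla\varphi)$ is
orthogonal to $\A(y,\xi)$ for all $\xi$. By \eqref{eq-ell} it is zero, which proves \eqref{eq-flat}.
Since $\kappa_\varphi$ has compact support, integrating \eqref{eq-flat} gives
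$\int_\Omega\lambda X_i\cdot\nabla\varphi\,dx=0$.

\ref{it-diff}
The divergence free field $\lambda X_i$ satisfies, by \eqref{eq-dist},
\begin{equation} \label{eq-comp}
  \lambda X_i\cdot\nabla f_i=\lambda\ge\frac{\alpha}{\beta}|\nabla f_i|^p
  \quad\text{and}\quad |\lambda X_i|\le\frac{\beta}{\alpha}|\nabla f_i|^{p-1}.
\end{equation}
These inequalities are all that is needed for the local boundedness estimate obtained by Moser iteration, see
Serrin~\cite{Ser}. Combined with the Poincar\'e inequality, it gives
\[
  \osc_{B(x,r)}f_i\le Cr\biggl(r^{-n}\int_{B(x,2r)}|\nabla f_i|^p\,dz\biggr)^{1/p}
  \quad\text{if }B(x,2r)\Subset\Omega.
\]
The claim follows from Lebesgue's differentiation theorem and Stepanov's theorem.
\end{proof}

\section{Bounded length distortion}
\label{sect-bld}

We are now ready for the main result.

\begin{thm} \label{thm-main}
Assume that $n-2\le p<n$ and that \eqref{eq-H} holds. Let $f:\Omega\to\R^n$ be a nonconstant
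morphism. Then $f$, or its composition with a reflection, is BLD. In particular, $f$ is discrete.
Moreover, there is a constant $c>0$ such that for a.e.\ $x\in\Omega$ and all $\xi\in\R^n$,
\begin{gather}
  \A^*(x,Df(x)^T\xi)=c\,|J_f(x)|\,Df(x)^{-1}\A(f(x),\xi), \label{eq-pullback}\\
  |\xi|/C\le c^{1/(n-p)}|Df(x)\xi|\le C|\xi|, \label{eq-bld}
\end{gather}
where $C$ only depends on $n$, $p$ and $\beta/\alpha$.
\end{thm}

Since $f\in W^{1,p}\loc$ by Theorem~\ref{thm-sob}, this is a special case of the following
characterization, which holds for all $1<p<n$.

\begin{thm} \label{thm-equiv}
Assume \eqref{eq-H} and let $f:\Omega\to\R^n$ be nonconstant and continuous. Then the following are
equivalent\/\textup{:}
\begin{enumerate}
\item \label{it-a}
$f$ is a morphism and $|Df|^{n-2}\in L^1\loc(\Omega)$\textup{;}
\item \label{it-b}
$f$, or its composition with a reflection, is BLD, and \eqref{eq-pullback} and \eqref{eq-bld}
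hold for some $c>0$\textup{;}
\item \label{it-c}
$f$ is a discrete morphism.
\end{enumerate}
\end{thm}

When $p<n-2$, we do not know whether every nonconstant morphism satisfies \ref{it-a}.
The following example shows that both theorems fail without \eqref{eq-H}. The mapping in it is locally
BLD, and we do not know if this is always so for nonvariational equations with $p=2$.

\begin{example} \label{ex-skew}
Let $n\ge3$, $p=2$, $\A(y,\xi)=\xi$ and $\Omega=\{x:x_n>|x|/2\}$. Define the matrix $H(y)$ by
\[
   H(y)\xi=y_n\xi+\frac{(y\cdot\xi)e_n-\xi_ny}{n-1}.
\]
Then $H(y)\xi\cdot\xi=y_n|\xi|^2$ and $\Div(H\nabla u)=y_n\Delta u$ for smooth $u$.
The mapping $f(x)=|x|^{-1/(n-1)}x$ is a diffeomorphism of $\Omega$ onto itself. Let
\[
   \A^*(x,\xi)=J_f(x)\,Df(x)^{-1}H(f(x))(Df(x)^T)^{-1}\xi \quad\text{for }x\in\Omega,
\]
and $\A^*(x,\xi)=\xi$ otherwise. The singular values of $Df(x)$ are comparable to $|x|^{-1/(n-1)}$, while
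$f_n(x)$ and $|f(x)|$ are comparable to $|x|^{(n-2)/(n-1)}$ in $\Omega$. Hence $\A^*\in\A_2$ for suitable
$\alpha$ and $\beta$. A change of variables shows that $f$ is a morphism. It is not BLD, as $Df$ is unbounded.
\end{example}

We now prepare for the proof of Theorem~\ref{thm-equiv}. Until that proof, we assume \eqref{eq-H}, let $f$ be a
nonconstant morphism satisfying \ref{it-a}, and fix an open set $U\Subset\Omega$. Constants may
depend on $f$ and $U$. Define the \emph{weight} $m=\lambda/|J_f|$ in $\Omega_0$, and let $m=0$ elsewhere.
By \eqref{eq-dist},
\begin{equation} \label{eq-m}
   \text{all singular values of $Df$ are comparable to $m^{-1/(n-p)}$ a.e.\ in }\Omega_0,
\end{equation}
with constants depending only on $n$, $p$ and $\beta/\alpha$.

By Theorem~\ref{thm-system} and Federer~\cite[3.1.8 and 3.2.2]{Fed}, almost all of $U\cap\Omega_0$ is
a disjoint union of Borel sets $S_j$, $j=1,2,\ldots$, such that $f|_{S_j}$ is bi-Lipschitz and $f$ has an
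invertible differential at every point of $S_j$. Let $E_j=f(S_j)$ and let $g_j:\R^n\to\R^n$ be a
Lipschitz extension of $(f|_{S_j})^{-1}$. Put $m_j=m\circ g_j$ in $E_j$ and $m_j=0$ elsewhere.
A change of variables gives
\[
   f_\#(\lambda\varphi)=\sum_jm_j\,\varphi\circ g_j \quad\text{a.e.}
\]
for bounded Borel functions $\varphi$ vanishing outside $U$. Hence \eqref{eq-push}, \eqref{eq-dist} and
\eqref{eq-m} show that
\begin{equation} \label{eq-bounds}
   M:=\sum_jm_j\le C \text{ a.e.}, \quad\text{and}\quad |Dg_j|\le C\text{ a.e.\ in }E_j,
\end{equation}
with $C$ independent of $j$. Assumption~\ref{it-a} will only be used through the function
$N(y)=\sum_{j:\,y\in E_j}|Dg_j(y)|^2$, which satisfies
\begin{equation} \label{eq-N}
  \int_{\R^n}N\,dy=\int_{U\cap\Omega_0}|(Df)^{-1}|^2|J_f|\,dx\le C\int_U|Df|^{n-2}\,dx<\infty.
\end{equation}

A \emph{test form} is a smooth differential form with compact support in $U$. For a test form $\omega$, let
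\[
    T\omega=\sum_jm_j\,g_j^*\omega.
\]
By \eqref{eq-bounds}, this is a bounded measurable form on $\R^n$ with compact support.

\begin{prop} \label{prop-commute}
For every test form $\omega$ of degree $k$, $0\le k\le n-1$, we have $dT\omega=Td\omega$ in the sense of
distributions.
\end{prop}

For $k=0$ this is \eqref{eq-flat}. The induction step rests on two lemmas. The first one is an
isoperimetric inequality for a concave mass, of the kind considered in De Pauw--Hardt~\cite{DH}.
In codimension one it has a short proof. We write $\omega_0=z_0\,dz_1\wedge\dots\wedge dz_k$ on
$\R^{k+1}$, and $J_kh$ for the $k$-dimensional Jacobian of $h$.

\begin{lem} \label{lem-iso}
Let $k\ge1$ and $a=k/(k+1)$. Let $F_l$ be countably many oriented $k$-dimensional cubes,
$h_l:F_l\to\R^{k+1}$ uniformly bounded Lipschitz mappings, and $\theta_l\ge0$ Borel functions with
$\sum_l\int_{F_l}\theta_lJ_kh_l\,d\mathcal{H}^k<\infty$. If the current
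$Z(\tau)=\sum_l\int_{F_l}\theta_l\,h_l^*\tau$ has no boundary, then
\[
   |Z(\omega_0)|\le C_k\biggl(\sum_l\int_{F_l}\theta_l^a\,J_kh_l\,d\mathcal{H}^k\biggr)^{1/a}.
\]
\end{lem}

\begin{proof}
Being a compactly supported cycle of finite mass and codimension one, $Z$ is given by
$Z(\tau)=\int_{\R^{k+1}}w\,d\tau$ for some compactly supported $w\in BV(\R^{k+1})$, see
\cite[4.1.11 and 4.5.7]{Fed}. In particular, $Z(\omega_0)=\int w\,dz$.
By the area formula, $|Dw|\le\theta\,\mathcal{H}^k$, where
\[
   \theta(z)=\sum_l\sum_{y\in h_l^{-1}(z)}\theta_l(y)
\]
vanishes outside a countably $k$-rectifiable set. Thus $Dw$ consists of its jump part only, and the jumps
are at most $\theta$.

For $t>0$, the function $H_t(s)=(|s|+t)^a-t^a$ is Lipschitz and
$|H_t(s)-H_t(s')|\le|s-s'|^a$. The Sobolev inequality and the chain rule in $BV$, see
Ambrosio--Fusco--Pallara~\cite[Theorem~3.99]{AFP}, give
\[
  \|H_t(w)\|_{L^{1/a}}\le C|D(H_t(w))|(\R^{k+1})\le C\int\theta^a\,d\mathcal{H}^k
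   \le C\sum_l\int_{F_l}\theta_l^a\,J_kh_l\,d\mathcal{H}^k.
\]
In the last step we used the subadditivity of $s\mapsto s^a$ and the area formula. Now let $t\to0$.
\end{proof}

\begin{lem} \label{lem-L1}
Let $1\le k\le n-1$ and assume that Proposition~\ref{prop-commute} holds in degree $k-1$.
Let $\Phi\in C_0^\infty(U;\R^{k+1})$ and $\omega=\Phi^*\omega_0$. Then $dT\omega\in L^1(\R^n)$ and
\begin{equation} \label{eq-L1}
  |dT\omega|\le C\|D\Phi\|_{L^\infty}^{k+1}M_\Phi(1+N)\text{ a.e.},
  \quad\text{where } M_\Phi(y)=\sum_{j:\,D\Phi(g_j(y))\ne0}m_j(y),
\end{equation}
and $C$ is independent of $\Phi$.
\end{lem}

\begin{proof}
Let $I\subset\{1,\ldots,n\}$ have $k+1$ elements, and let $Q(y,r)$ be the oriented cube
$\{y+\sum_{i\in I}t_ie_i:0\le t_i\le r\}$. If $\gamma$ is a bounded Borel $k$-form on $\R^n$, then
by Stokes' theorem and mollification, the function
\begin{equation} \label{eq-stokes}
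    y\longmapsto r^{-k-1}\int_{\partial Q(y,r)}\gamma
\end{equation}
is the mean value of the translates $(d\gamma)_I(\,\cdot+z)$ over $z\in Q(0,r)$, in the sense of distributions.
It therefore vanishes a.e.\ if $d\gamma=0$, and in general it tends to $(d\gamma)_I$ as $r\to0$.

Fix $r$. By Fubini's theorem and \eqref{eq-bounds}, for a.e.\ $y$ the current
\[
   Z(\tau)=\int_{\partial Q(y,r)}T\Phi^*\tau=\sum_j\int_{\partial Q(y,r)}m_j\,(\Phi\circ g_j)^*\tau
\]
has the form required in Lemma~\ref{lem-iso}. If $\tau$ is a smooth $(k-1)$-form on $\R^{k+1}$,
normalized by $\tau(0)=0$ when $k=1$, then $\Phi^*\tau$ is a test form. So
$T\Phi^*d\tau=dT\Phi^*\tau$ is closed, and $Z(d\tau)=0$ for a.e.\ $y$. Using a countable dense family of
forms $\tau$, we see that $Z$ has no boundary for a.e.\ $y$.

Let $a=k/(k+1)$ and $G=M_\Phi(1+N)$. Then $G\in L^1(\R^n)$, by \eqref{eq-bounds} and \eqref{eq-N}.
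Since $k(k+1)\ge2$, H\"older's inequality and \eqref{eq-bounds} show that a.e.,
\[
  \sum_{j:\,D\Phi(g_j)\ne0}m_j^a|Dg_j|^k
   \le M_\Phi^a\biggl(\sum_{j:\,m_j>0}|Dg_j|^{k(k+1)}\biggr)^{1/(k+1)}
   \le CM_\Phi^aN^{1/(k+1)}\le CG^a.
\]
Lemma~\ref{lem-iso} and another application of H\"older's inequality now give, for a.e.\ $y$,
\begin{align*}
  \biggl|\int_{\partial Q(y,r)}T\omega\biggr|
   &\le C\|D\Phi\|_{L^\infty}^{k+1}\biggl(\int_{\partial Q(y,r)}G^a\,d\mathcal{H}^k\biggr)^{1/a}\\
   &\le C\|D\Phi\|_{L^\infty}^{k+1}\,r\int_{\partial Q(y,r)}G\,d\mathcal{H}^k.
\end{align*}
As $r\to0$, the function $y\mapsto r^{-k}\int_{\partial Q(y,r)}G\,d\mathcal{H}^k$ tends to $2(k+1)G$ in
$L^1(\R^n)$. Dividing by $r^{k+1}$ and using \eqref{eq-stokes} with $\gamma=T\omega$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-commute}]
Let $1\le k\le n-1$ and assume that the proposition holds in degree $k-1$.
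Every test $k$-form is a finite sum of forms $\Phi^*\omega_0$ with $\Phi\in C_0^\infty(U;\R^{k+1})$.
So $dT\omega\in L^1(\R^n)$ for all test $k$-forms $\omega$, by Lemma~\ref{lem-L1}, and it suffices to show that
$dT\omega=Td\omega$ a.e.\ when $\omega=\Phi^*\omega_0$.

Let $y$ be a Lebesgue point of $M$, $N$ and all $m_j$ and $Dg_j$, at which \eqref{eq-bounds} holds. Since
$M(y)=\sum_jm_j(y)$, the bounded function $\Delta=\sum_j|m_j-m_j(y)|$ satisfies
\begin{equation} \label{eq-Delta}
    \lim_{r\to0}r^{-n}\int_{B(y,r)}\Delta\,dz=0.
\end{equation}
Fix $0\le\psi\in C_0^\infty(B(0,1))$ with integral $1$, let $\psi_r=r^{-n}\psi((\,\cdot-y)/r)$, and put
\[
   \Lambda_r(\gamma)=\int_{\R^n}\psi_r\,dT\gamma\,dz
\]
for test $k$-forms $\gamma$, where the integral is taken coefficientwise. We shall show that
\begin{equation} \label{eq-goal}
   \lim_{r\to0}\Lambda_r(\omega)=\sum_jm_j(y)(g_j^*d\omega)(y).
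\end{equation}
This is enough, since the left-hand side equals $dT\omega(y)$ for a.e.\ $y$.

Let $\eps>0$ and choose a finite set $J\subset\{j:m_j(y)>0\}$ with $\sum_{j\notin J}m_j(y)<\eps$.
The points $x_j=g_j(y)$, $j\in J$, are distinct, and $f$ has an invertible differential at each of them.
Hence there are balls $B_j\Subset U$, centred at $x_j$ and with disjoint closures, such that
\begin{equation} \label{eq-isolated}
    |x-x_j|\le C_j|f(x)-y| \quad\text{for }x\in\overline{B}_j,\ j\in J.
\end{equation}

\emph{Step}~1. \emph{If $j\in J$ and $\gamma$ is a test $k$-form supported in $B_j$, then}
\begin{equation} \label{eq-heavy}
   \lim_{r\to0}\Lambda_r(\gamma)=m_j(y)(g_j^*d\gamma)(y).
\end{equation}
By the induction hypothesis, both sides vanish if $\gamma=d\tau$ for a test form $\tau$.
Subtracting such a form, with $\tau$ supported in $B_j$, we may assume that $\gamma(x_j)=0$. Then
$g_j^*\gamma=O(r)$ in $B(y,r)$. By \eqref{eq-isolated} and \eqref{eq-bounds}, also
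$g_l^*\gamma=O(r)$ a.e.\ in $E_l\cap B(y,r)$, uniformly in $l$. Consequently, for a.e.\ $z\in B(y,r)$,
\[
  |T\gamma(z)-m_j(y)g_j^*\gamma(z)|
  \le O(r)\biggl(\Delta(z)+\sum_{l\ne j:\ g_l(z)\in B_j}m_l(y)\biggr).
\]
If $l\ne j$ and $m_l(y)>0$, then $g_l(y)\notin\overline{B}_j$ by \eqref{eq-isolated}. So the last sum tends to
$0$ as $z\to y$, by dominated convergence. In view of \eqref{eq-Delta}, the integral of the left-hand side
over $B(y,r)$ is $o(r^{n+1})$. As $|\nabla\psi_r|\le Cr^{-n-1}$, and as $d$ commutes with the pull-back
by the Lipschitz mapping $g_j$, we get
\[
  \Lambda_r(\gamma)=m_j(y)\int_{\R^n}\psi_r\,g_j^*d\gamma\,dz+o(1),
\]
and \eqref{eq-heavy} follows.

\emph{Step}~2. \emph{The remaining sheets.}
Choose a smooth mapping $\Theta:\R^n\to\R^n$ with $|D\Theta|\le3$, which is the identity outside a compact subset of
$\bigcup_{j\in J}B_j$ and is equal to $x_j$ near $x_j$ for each $j\in J$. Let
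$\widetilde\Phi=\Phi\circ\Theta\in C_0^\infty(U;\R^{k+1})$ and $\widetilde\omega=\widetilde\Phi^*\omega_0$.
Then $\omega-\widetilde\omega$ is a sum of test forms supported in the balls $B_j$, and it coincides with
$\omega$ near each $x_j$. Step~1 gives
\[
   \lim_{r\to0}\Lambda_r(\omega-\widetilde\omega)=\sum_{j\in J}m_j(y)(g_j^*d\omega)(y),
\]
which differs from the right-hand side of \eqref{eq-goal} by at most $C\eps\|d\omega\|_{L^\infty}$.

Near $y$ we have $D\widetilde\Phi\circ g_j=0$ for $j\in J$, and thus $M_{\widetilde\Phi}\le\eps+\Delta$.
Since $\Delta$ is bounded and $y$ is a Lebesgue point of $N$, it follows from \eqref{eq-L1} and
\eqref{eq-Delta} that
\[
   \limsup_{r\to0}|\Lambda_r(\widetilde\omega)|\le C\eps\|D\Phi\|_{L^\infty}^{k+1}(1+N(y)),
\]
with $C$ independent of $\eps$. As $\eps>0$ was arbitrary, \eqref{eq-goal} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-equiv}]
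\ref{it-a} $\Rightarrow$ \ref{it-b}
Let $\omega$ be a test form of degree $n-1$. Since $T\omega$ has compact support,
Proposition~\ref{prop-commute} and a change of variables give
\[
   0=\int_{\R^n}Td\omega=\sum_j\int_{E_j}m_j\,g_j^*d\omega=\int_Um\sgn J_f\,d\omega.
\]
As $U$ and $\omega$ are arbitrary, the locally bounded function $m\sgn J_f$ has zero distributional gradient in
$\Omega$, and is therefore constant a.e. The constant is not zero, because $f$ is nonconstant and so
$|\Omega_0|>0$. Hence $|\Omega\setminus\Omega_0|=0$, $J_f$ has a constant sign, and $m=c>0$ a.e.
Now \eqref{eq-pullback} and \eqref{eq-bld} follow from \eqref{eq-conf} and \eqref{eq-m}. In particular, the
continuous Sobolev mapping $f$ is locally Lipschitz, and it is BLD up to a reflection.

\ref{it-b} $\Rightarrow$ \ref{it-c}
BLD mappings are discrete, and they are morphisms when $\A^*$ is the pull-back \eqref{eq-pullback} of $\A$, see
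\cite{MV} and \cite[Chapter~14]{HKM}. A reflection can be absorbed into $\A$.

\ref{it-c} $\Rightarrow$ \ref{it-a}
The mapping $f$ is open by \cite{HKM92}. Discrete open mappings have locally bounded multiplicity, see
Rickman~\cite[Section~I.4]{Ric}. Thus $J_f\in L^1\loc(\Omega)$ by the area formula, and
$|Df|^n\in L^1\loc(\Omega)$ by \eqref{eq-dist}.
\end{proof}

\section{Consequences for all $1<p<n$}
\label{sect-appl}

Applying Theorem~\ref{thm-equiv} to the identity mapping shows that an equation is determined by its
solutions, up to a constant factor.

\begin{cor}
Assume \eqref{eq-H}. If every $\A$-harmonic function in an open subset of $\Omega$ is $\A^*$-harmonic, then there is a
constant $c>0$ such that $\A^*(x,\xi)=c\A(x,\xi)$ for a.e.\ $x\in\Omega$ and all $\xi\in\R^n$.
\end{cor}

We end by removing the restriction $p\ge n-2$ when the ellipticity ratio is close to one. No continuity of the
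coefficients is needed.

\begin{cor}
There is $K_0=K_0(n,p)>1$ such that the conclusions of Theorem~\ref{thm-main} hold for all nonconstant
morphisms, provided that \eqref{eq-H} holds and $\beta/\alpha\le K_0$.
\end{cor}

\begin{proof}
We use the following result of Caffarelli--Peral~\cite{CP}. For every $q>p$ there is $\eps=\eps(n,p,q)>0$ such that
$u\in W^{1,p}\loc(\Omega)$ belongs to $W^{1,q}\loc(\Omega)$ if
\begin{equation} \label{eq-CP}
   \int_Q|\nabla u-\nabla h|^p\,dx\le\eps\int_Q|\nabla u|^p\,dx
\end{equation}
for every cube $Q\Subset\Omega$, where $h$ is the $p$-harmonic function with $u-h\in W^{1,p}_0(Q)$.

Let $K=\beta/\alpha$ and $u=f_i$. By \eqref{eq-comp},
\[
  \bigl|\lambda X_i-|\nabla u|^{p-2}\nabla u\bigr|\le\delta|\nabla u|^{p-1},
  \quad\text{where }\delta=(K^2-2/K+1)^{1/2}.
\]
Since $\Div(\lambda X_i)=0$ and $\|\nabla h\|_{L^p(Q)}\le\|\nabla u\|_{L^p(Q)}$, testing with $u-h$ gives
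\[
  \int_Q\bigl(|\nabla u|^{p-2}\nabla u-|\nabla h|^{p-2}\nabla h\bigr)\cdot(\nabla u-\nabla h)\,dx
   \le2\delta\int_Q|\nabla u|^p\,dx.
\]
The usual monotonicity inequalities for the $p$-Laplacian then yield \eqref{eq-CP} with
$\eps=C\delta^{\min\{1,p/2\}}$, which tends to $0$ as $K\to1$. Hence $f\in W^{1,n}\loc(\Omega;\R^n)$ if $K$ is close
enough to $1$, and Theorem~\ref{thm-equiv} applies.
\end{proof}

\end{document}
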